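# Unity Resolution for the $C_\lambda$-Extended Oscillator Coherent States beyond the Positivity of the Meijer Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent states $|z;\mu;\alpha\rangle$ of the $C_\lambda$-extended oscillator resolve unity when a certain Meijer $G$-function is nonnegative. It is shown that this condition is not necessary for any $\alpha\ge1$ and $\lambda-2\alpha\ge3$. An elementary criterion, uniform in all the parameters, is established: logarithmic convexity of the moments is necessary, and it is sufficient when it holds with a margin given by an $\ell^3$ norm. The exponent 3 is optimal. The results apply to the standard harmonic oscillator, which all previous conditions exclude. For $\alpha=1$, its states resolve unity if and only if $\lambda\ge5$. For every large $\lambda$ and every $\mu$, one inequality between factorials decides the question for all values of $\alpha$ but at most one.

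## 1. INTRODUCTION

Among Klauder's requirements on generalized coherent states (CS), the resolution of unity by a positive measure is usually the hardest to check. For the CS $|z;\mu;\alpha\rangle$ of the $C_\lambda$-extended oscillator, Quesne [1] reduced it to a moment problem for a ratio of Pochhammer symbols. Mellin inversion then gave a Meijer $G$-function, which she proved positive when every denominator parameter can be paired with a smaller numerator parameter. The same moments occur for hypergeometric CS [2].

Weaker positivity conditions are available. They include weak majorization [3] and, more generally, the nonnegativity of a Müntz polynomial [4–6]. All of them concern the inverse Mellin transform, that is, a measure with prescribed moments of every positive *real* order.

The resolution of unity involves only the *integer* moments $m_k$. If the moment problem is indeterminate, a positive solution may therefore exist although the Meijer weight changes sign. Indeterminacy has been used to produce further solutions from a positive one [7]. The purpose of the present paper is to use it to prove existence.

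The closest existence results that avoid Mellin inversion go back to Boas [8] and require very fast growth. In particular, it follows from [9] that $m_{k-1}m_{k+1}/m_k^2\ge4$ for all $k$ is sufficient. This never holds here, because these ratios tend to 1.

Section 2 recalls the CS. Section 3 presents the general criterion, determines when the Mellin method is complete, and gives explicit weights. Section 4 treats the standard harmonic oscillator, and Section 5 concludes. The longer proofs are in the Appendices.

## 2. THE $C_\lambda$-EXTENDED OSCILLATOR AND ITS COHERENT STATES

The creation operator acts on the number states by
$$a^\dagger|n\rangle=\sqrt{F(n+1)}\,|n+1\rangle,\qquad F(n)=n+\beta_n .\tag{2.1}$$
Here $\beta_0=0$, $\beta_{n+\lambda}=\beta_n$, and $F(1),\dots,F(\lambda-1)$ are arbitrary positive numbers. The standard oscillator corresponds to $\beta_n=0$. The states $|k\lambda+\mu\rangle$, $k\ge0$, span a subspace $\mathcal F_\mu$.

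Fix integers $0\le\alpha\le\lambda/2$ and $0\le\mu\le\lambda-\alpha-1$. Put $r=\lambda-2\alpha$ and
$$c_\nu=\frac{F(\mu+\nu)}{\lambda},\qquad \varepsilon_\nu=\begin{cases}-1,&1\le\nu\le\alpha,\\ +1,&\alpha<\nu\le\lambda,\end{cases}\qquad m_k=\prod_{\nu=1}^{\lambda}(c_\nu)_k^{\,\varepsilon_\nu}.\tag{2.2}$$
We call $c_\nu$ a denominator if $\nu\le\alpha$ and a numerator otherwise. Note that $c_{\lambda-\mu}=1$.

The normalized states of $\mathcal F_\mu$ annihilated by $a^{\lambda-\alpha}-z(a^\dagger)^\alpha$ are [1]
$$|z;\mu;\alpha\rangle=\mathcal N(y)^{-1/2}\sum_{k\ge0}\frac{(\lambda^{-r/2}z)^k}{\sqrt{m_k}}\,|k\lambda+\mu\rangle,\qquad y=\frac{|z|^2}{\lambda^r}<y_{\max},\tag{2.3}$$
where $\mathcal N(y)=\sum_k y^k/m_k$. One has $y_{\max}=\infty$ if $r>0$ and $y_{\max}=1$ if $r=0$.

## 3. UNITY RESOLUTION RELATIONS

### 3.1. The Moment Problem

We say that the CS *resolve unity* if the integral of $|z;\mu;\alpha\rangle\langle z;\mu;\alpha|$ against some positive measure is the unit operator of $\mathcal F_\mu$. This is equivalent to the existence of a positive measure $\sigma$ on $[0,y_{\max})$ with
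$$\int y^k\,d\sigma(y)=m_k,\qquad k=0,1,2,\dots\tag{3.1}$$
Indeed, the diagonal matrix elements give (3.1). Conversely, one may take $\mathcal N\,d\sigma$ with a uniformly distributed phase.

For $r>0$, Mellin inversion of $m(s)=\prod_\nu[\Gamma(s+c_\nu)/\Gamma(c_\nu)]^{\varepsilon_\nu}$ gives the *Meijer weight*
$$w(y)=\frac1{2\pi}\int_{\mathbb R}m(s+iu)\,y^{-s-1-iu}\,du,\qquad s>-\min_{\nu>\alpha}c_\nu .\tag{3.2}$$
It is a positive multiple of the function $G^{\lambda-\alpha,0}_{\alpha,\lambda-\alpha}$ of [1], and $\int y^sw\,dy=m(s)$ for the same values of $s$. As $y\to\infty$,
$$w(y)\sim Ay^{\theta}\exp(-ry^{1/r})\tag{3.3}$$
with constants $A>0$ and $\theta$ [10]. The Müntz condition of [4–6], which ensures $w\ge0$, reads $\sum_\nu\varepsilon_\nu t^{c_\nu}\ge0$ on $(0,1)$. If some denominator $c_\nu$ is smaller than all the numerators, then $m(-c_\nu)=0$ and $w$ changes sign.

We shall use two standard tools.

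(i) Products of moment sequences are moment sequences, and $(c)_k$ and $(c)_k/(c')_k$, $c<c'$, are the moments of gamma and beta laws. Hence solvability of (3.1) is preserved when numerators are added or lowered, or denominators are raised. So is the existence of a positive density.

(ii) For a polynomial $Q=\sum Q_ky^k$, put $\mathcal L(Q)=\sum Q_km_k$. Suppose that $r>0$ and that, for some $\kappa,Y>0$,
$$\mathcal L(Q)\ge\kappa\max_{[0,Y]}Q\qquad\text{whenever }Q\ge0\text{ on }[0,\infty).\tag{3.4}$$
Then (3.1) has infinitely many solutions, one of which has a strictly positive density.

To see this, apply Stieltjes' existence theorem [11] to $\mathcal L(Q)-\kappa Q(y)$. It gives, for each $y\in[0,Y]$, a solution with an atom at $y$, and these solutions cannot all coincide. The Hamburger problem for $m_0,0,m_1,0,\dots$ is therefore indeterminate. The constant Nevanlinna parameter $i$ provides a solution of the latter with a strictly positive density on $\mathbb R$ [12]. Its image under $t\mapsto t^2$ solves (3.1).

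### 3.2. A Criterion Uniform in All the Parameters

With $\xi(x)=\ln(1+1/x)$, define for $k\ge1$
$$D_k=\ln\frac{m_{k-1}m_{k+1}}{m_k^2}=\sum_{\nu=1}^\lambda\varepsilon_\nu\,\xi(k-1+c_\nu),\qquad V_k=\Big(\sum_{\nu=1}^{\lambda}\frac1{(k+c_\nu)^3}\Big)^{1/3}.\tag{3.5}$$

The condition $D_k>0$ for all $k$ is necessary for (3.1). The Cauchy–Schwarz inequality gives $D_k\ge0$. Equality would reduce $\sigma$ on $(0,y_{\max})$ to one atom, contradicting $m_{k+1}/m_k\to y_{\max}$. Our main result is a converse with a margin.

*Let $C_0=10^{13}$. For any $\lambda,\alpha,\mu$ and any oscillator parameters, the CS resolve unity with a strictly positive weight function if*
$$D_k\ge C_0\min(1,V_k),\qquad k=1,2,\dots\tag{3.6}$$
*If the $\ell^3$ norm $V_k$ is replaced by the corresponding $\ell^p$ norm with any $p>3$, this statement is false for every value of the constant.*

The two assertions are proved in Appendices A and B.

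Condition (3.6) imposes no ordering between numerators and denominators. For parameters of order one, $D_k$ is a signed sum of $\lambda$ terms of order $1/k$, whereas $V_k$ is of order $\lambda^{1/3}/k$. The relative gap between the necessary and the sufficient conditions thus closes as $\lambda$ grows. We have not optimized $C_0$, and (3.6) is useful only for large $\lambda$. The next two Subsections also cover small $\lambda$.

### 3.3. When Is the Meijer Weight Decisive?

*For $r\le2$, the only possible solution of (3.1) is $w(y)\,dy$.*

This is the classical determinacy argument. For $r=1,2$ one has $m_k\le A^{k+1}(2k)!$ for some $A$. By this bound and (3.3), $\cosh(\tau\sqrt y)$ is integrable against $\sigma$ and $|w|$ for small $\tau$. The function $t\mapsto\int\cos(t\sqrt y)\,(d\sigma-w\,dy)$ is then holomorphic in a strip around $\mathbb R$, and all its derivatives vanish at $0$. Hence $d\sigma=w\,dy$. For $r=0$, solvability requires $m_k\to0$, that is, $\sum\varepsilon_\nu c_\nu<0$. In that case $w$ is an integrable function on $(0,1)$ with moments $m_k$ [5], and the same argument applies.

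For $r\ge3$ the situation is different.

*Let $r\ge3$. If $w\ge0$ for some values of the oscillator parameters, then the CS resolve unity with a strictly positive weight function for all sufficiently close values.*

The proof is in Appendix C. For $\alpha\ge1$, the set of parameters with $w\ge0$ is closed by (3.2). It contains the points with large denominators and omits those with small $c_1$. The parameter space being connected, this set is not open. We conclude that *for every $\lambda,\alpha,\mu$ with $\alpha\ge1$ and $r\ge3$, the CS resolve unity on a nonempty open set of parameters where $w$ changes sign.* No improvement of the positivity conditions for Meijer's function can reach these parameters.

### 3.4. Explicit Weight Functions

The pairing rule of [1] can be extended as follows.

*Let $r>0$. The CS resolve unity if one can assign disjoint groups of numerators to the denominators, the group assigned to a denominator $c$ being either one numerator $c'\le c$, or $n-1$ numerators satisfying*
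$$c'_j\le c+\frac jn\quad(j=1,\dots,n-1),\qquad n\ge5,\qquad c\ge\frac1n .\tag{3.7}$$
*The integer $n$ may depend on the group.*

By (i), it suffices to treat one group of the second kind. Put $q=n-2$, $\delta=q/n$, and $d=qc+\delta\ge2\delta$. Again by (i), we may replace its numerators by the larger ones $(d+j)/q$, $0\le j<q$, and $c+1$. By Gauss's multiplication formula, the moments then become, up to normalization and rescaling,
$$(qk+qc)\,\Gamma(qk+d)=\int_0^\infty t^{qk}\,t^{d-1}(t-\delta)e^{-t}\,dt .$$
This weight is negative for $t<\delta$. We correct it by a function with vanishing moments, of the kind introduced by Stieltjes (see [7]). With $\vartheta=2\pi/n$ and $v=t\tan(\pi/q)$, set
$$W(t)=t^{2\delta-1}e^{-t}\Big[t^{d-2\delta}(t-\delta)+\delta^{d-2\delta+1}\,\frac{\sin(\vartheta-v)}{\sin\vartheta}\Big].\tag{3.8}$$
The added term contributes nothing to $\int t^{qk}W\,dt$, because $e^{i\vartheta}[1+i\tan(\pi/q)]^{-qk-2\delta}$ is real.

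Since $t^{d-2\delta}(t-\delta)\ge\delta^{d-2\delta}(t-\delta)$, the function $W$ is positive if
$$2\sin\frac v2\,\cos\Big(\vartheta-\frac v2\Big)<v\,\frac{n\sin(2\pi/n)}{q\tan(\pi/q)},\qquad v>0 .$$
For $n\ge6$, the last fraction is at least $3\sqrt3/4>1$, so the inequality holds. For $n=5$, it exceeds $0.91$. The left-hand side is then at most $v\cos(3\pi/20)<0.9v$ for $v\le\pi/2$, and at most $2\sqrt2\,v/\pi<0.91v$ for $v\ge\pi/2$. This proves the statement.

## 4. APPLICATION TO THE STANDARD HARMONIC OSCILLATOR

Let now $\beta_n=0$ and $\alpha\ge1$, so that $c_\nu=(\mu+\nu)/\lambda$. Every denominator is smaller than every numerator. Hence $w$ changes sign if $r>0$, and $D_1<0$ if $r=0$. None of the conditions of [1, 3–6] applies, and by Subsection 3.3 there is no resolution of unity for $r\le2$.

If $\lambda=n\alpha$ with $n\ge5$, and $\mu\ge\alpha-1$, we can satisfy (3.7) by assigning $c_{\nu+\alpha},\dots,c_{\nu+(n-1)\alpha}$ to $c_\nu$. This settles the case $\alpha=1$ completely.

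*For the standard oscillator and any $0\le\mu\le\lambda-2$, the CS $|z;\mu;1\rangle$ resolve unity if and only if $\lambda\ge5$.*

For general $\alpha$, the decisive quantity is
$$\Omega=e^{D_1}=\frac{(2\lambda+\mu)!\,[(\mu+\alpha)!]^2}{\mu!\,[(\lambda+\mu+\alpha)!]^2}.\tag{4.1}$$

*There are absolute constants $\gamma>0$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and all $\alpha$ and $\mu$,*
$$\begin{aligned}\ln\Omega\le0&\ \Longrightarrow\ \text{the CS do not resolve unity},\\ \ln\Omega\ge e^{-\gamma\lambda}&\ \Longrightarrow\ \text{they do, with a strictly positive weight function}.\end{aligned}\tag{4.2}$$

The first implication is the necessity of $D_1>0$. The second is proved in Appendix D.

Raising $\alpha$ by one multiplies $\Omega$ by $[(\mu+\alpha+1)/(\lambda+\mu+\alpha+1)]^2\le1/4$. So for given $\lambda$ and $\mu$, at most one value of $\alpha$ is left undecided.

For $\mu=0$, one has $\Omega=\binom{2\lambda}{\lambda}\binom{\lambda+\alpha}{\alpha}^{-2}$. By Stirling's formula, unity is resolved exactly for $\alpha$ below a threshold asymptotic to $\theta_c\lambda$, where
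$$(1+\theta_c)\ln(1+\theta_c)-\theta_c\ln\theta_c=\ln2,\qquad\theta_c\approx0.294 .\tag{4.3}$$

## 5. CONCLUSION

For $\alpha\ge1$, positivity of the Meijer weight characterizes the resolution of unity exactly when $\lambda-2\alpha\le2$. Beyond this range, logarithmic convexity of the moments is necessary, and it is sufficient with a margin whose exponent cannot be improved. In particular, many of the states with $\alpha\ge1$ resolve unity without any deformation of the oscillator.

We have not found the exact boundary of the admissible parameter set for fixed $\lambda$, nor the best constant in (3.6).

## APPENDIX A: PROOF OF THE SUFFICIENCY OF EQ. (3.6)

### A.1. A Criterion for General Sequences

Let $(m_k)_{k\ge0}$ be any positive sequence, $D_k=\ln(m_{k-1}m_{k+1}/m_k^2)$, and $K\ge1$ an integer. Let $\phi$ be holomorphic near the half-plane $\operatorname{Re}\zeta\ge K-1$ and real on the real axis. Suppose that $m_k=e^{\phi(k)}$ for $k\ge K-1$, and that $h=\phi''>0$ on $[K-1,\infty)$. Put $\rho=1+1/h$ and $\omega=\sqrt{1+h}$. Assume that
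$$D_k\ge10^6\quad(1\le k\le K),\qquad h(K)\ge10^6,\tag{A.1}$$
$$|\phi'''(s+iu)|\le10^{-4}\,\frac{h(s)}{\rho(s)}\qquad(s\ge K,\ |u|\le200\rho(s)).\tag{A.2}$$
We prove that, with $\kappa_0=e^{-8440}/4$,
$$\mathcal L(Q)\ge\kappa_0\sum_ke^{-k/2}|Q_k|m_k\qquad\text{whenever }Q\ge0\text{ on }[0,\infty).\tag{A.3}$$
Logarithmic convexity gives $m_k\ge m_0(m_1/m_0)^k$, so (A.3) implies (3.4).

We construct a positive measure with almost the right moments by truncating the Mellin integral around its saddle point. We then show that the errors can be absorbed. For saddle-point analysis of the full integral, see [13]. The second step is in the spirit of the link between indeterminacy and lower bounds for Hankel forms [14].

**Convexity estimates.** By (A.2), $|\rho'|\le10^{-4}$ and $|(\ln h)'|\le10^{-4}/\rho$ on $[K,\infty)$. Hence
$$\tfrac12\le h(t)/h(s)\le2\qquad(s,t\ge K,\ |t-s|\le2500\rho(s)).\tag{A.4}$$
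Put $s_0=K+\frac12$, $x(s)=\phi'(s)$, and $B(k,s)=\ln m_k-\phi(s)-(k-s)x(s)$. Then
$$B(k,s)\ge40\,\omega(s)|k-s|-1600\rho(s)\qquad(k\ge0,\ s\ge s_0).\tag{A.5}$$

To prove this, interpolate $\ln m_k$ piecewise linearly on $[0,K]$ and by $\phi$ on $[K,\infty)$. The resulting function is convex. Move from $s$ towards $k$, and stop at the first point $t$ where $t=k$, or $|t-s|=2500\rho(s)$, or $t=K$. Convexity and (A.4) give
$$B(k,s)\ge\tfrac14h(s)\,|t-s|\,|k-s| .$$
In the first case, (A.5) follows from the arithmetic–geometric mean inequality and $h\rho=\omega^2$. In the second, $h|t-s|/4=625\omega^2\ge40\omega$. In the third, $|t-s|\ge\frac12$ and $h(s)\ge5\cdot10^5$, so that $h|t-s|/4\ge40\omega$ again.

Finally, put $\rho_k=\rho(\max(k,K))$ and $\delta_k=e^{-4220\rho_k}$. Since $\rho(K)\le2$,
$$\delta_k\le e^{|j-k|/2}\delta_j,\qquad\delta_k\ge e^{-8440-(k-K)_+/2}.\tag{A.6}$$

**An approximate measure.** For $s\ge s_0$, let $\ell=200\rho(s)$ and define the real function
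$$G(s)=\frac{h(s)}{2\pi}\int_{-\ell}^{\ell}e^{\phi(s+iu)-(s+iu)x(s)}\,du .$$
By (A.2), the exponent equals $\phi(s)-sx(s)-hu^2/2+E$ with $|E|\le hu^2/300$. We also have $h\ell^2\ge4\cdot10^4\rho$. Using $|e^E-1|\le e^{|E|}-1$, we find that the integral of $e^{-hu^2/2+E}$ is within one percent of $\sqrt{2\pi/h}$. Thus
$$e^{kx(s)}G(s)\ge\tfrac13\,m_k\sqrt{h(s)}\,e^{-B(k,s)}>0 .\tag{A.7}$$

Put $y_0=0$ and $p_0=m_0$. For $1\le j\le K$, put $y_j=(m_{j+1}/m_{j-1})^{1/2}$ and $p_j=m_jy_j^{-j}$. Logarithmic convexity and (A.1) give
$$p_jy_j^k\le m_k\,e^{-5\cdot10^5|k-j|},\qquad\text{with equality for }k=j.\tag{A.8}$$
Define the positive functional
$$\Lambda(f)=\sum_{j=0}^Kp_jf(y_j)+\int_{s_0}^\infty f(e^{x(s)})\,G(s)\,ds .$$
We claim that
$$|\Lambda(y^k)-m_k|\le\tfrac14\delta_km_k\qquad(k\ge0).\tag{A.9}$$

For $s\ne k$, consider the integral along a vertical segment
$$\Phi_k(s)=\frac1{2\pi i}\int_{s-i\ell}^{s+i\ell}\frac{e^{\phi(\zeta)+(k-\zeta)x(s)}}{k-\zeta}\,d\zeta .$$
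Differentiation gives $\Phi_k'=e^{kx}G+R_k$, where $R_k$ collects the two endpoint terms. Since $|\ell'|\le0.02$ and $\operatorname{Re}(-hu^2/2+E)\le-hu^2/4$, Eq. (A.5) yields
$$|R_k(s)|\le m_ke^{-B(k,s)-10^4\rho(s)}\le m_ke^{-39|k-s|-8400\rho_k}.$$
Furthermore,
$$|\Phi_k(s)|\le m_ke^{-B(k,s)}\frac{\ell}{\pi|k-s|}.$$
By (A.5) and $|\rho'|\le10^{-4}$, this tends to zero as $s\to\infty$. At $s_0$ we have $\omega\ge700$, $\rho\le2$, and $|k-s_0|\ge\frac12$, whence $|\Phi_k(s_0)|\le m_ke^{-10^4-|k-K|}$.

If $k>K$, the residue theorem gives $\Phi_k(k-0)-\Phi_k(k+0)=m_k$. If $k\le K$, there is no jump on $[s_0,\infty)$, and the term $m_k$ is supplied by the atom at $y_k$. Integrating $\Phi_k'$ and using (A.8), we obtain in both cases
$$|\Lambda(y^k)-m_k|\le m_k\big(2e^{-10^4-(k-K)_+}+e^{-8400\rho_k}\big).$$
Together with (A.6), this proves (A.9).

**A bound on the coefficients.** Let $Q$ be any polynomial. Put $A_k=Q_km_k$ and $S_k=\sum_je^{-|j-k|}|A_j|$. We claim that
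$$\Lambda(|Q|)\ge\tfrac12\sum_k\delta_k|A_k| .\tag{A.10}$$
For $k\le K$, Eq. (A.8) gives
$$|A_k|\le p_k|Q(y_k)|+S_k/10 .\tag{A.11}$$

For $k>K$ we use the following fact. If $f$ is entire and $|f|\le M$ on $|v|\le39$, then for every integer $n\ge1$
$$\max_{|v|\le\pi}|f|\le13^n\int_{-1}^1|f|\,dv+3^{-n}M .\tag{A.12}$$
Indeed, the Taylor polynomial $T$ of degree $n-1$ satisfies $|f-T|\le2M(|v|/39)^n$ for $|v|\le\pi$. On this disc, the $j$th Legendre polynomial is bounded by $(\pi+\sqrt{1+\pi^2})^j\le6.5^j$. Expanding $T$ in these polynomials gives
$$\max_{|v|\le\pi}|T|\le\sum_{j<n}(j+\tfrac12)\,6.5^j\int_{-1}^1|T|\,dv\le13^{n-1}\int_{-1}^1|T|\,dv,$$
and (A.12) follows because $4+2\pi<13$.

Let now $h,\rho,\omega$ denote the values at $k$, and take
$$f(v)=m_ke^{-kX}Q(e^X)=\sum_jA_je^{-B(j,k)}e^{(j-k)\omega v},\qquad X=x(k)+\omega v .$$
By (A.5), we may choose $M=e^{1600\rho}S_k$. The mean of $f$ over the segment $[-i\pi/\omega,i\pi/\omega]$ is $A_k$, so $|A_k|\le\max_{|v|\le\pi}|f|$.

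Let $I_k$ be the interval $|s-k|\le2\omega/h$, whose half-length is at most $2\rho$. It lies in $[s_0,\infty)$. This is clear if $k-K>2500\rho$; otherwise $h\ge5\cdot10^5$ by (A.4), and $2\omega/h<\frac12$. By (A.4) again, $x(I_k)$ contains $[x(k)-\omega,x(k)+\omega]$, and on $I_k$ we have $h(s)\le2h$ and $B(k,s)\le4\rho$. Thus (A.7) gives
$$\int_{-1}^1|f|\,dv\le5e^{4\rho}\int_{I_k}|Q(e^{x(s)})|\,G(s)\,ds .$$
Applying (A.12) with $n=\lceil1600\rho\rceil$, we get
$$|A_k|\le e^{4210\rho_k}\int_{I_k}|Q(e^{x(s)})|\,G(s)\,ds+S_k/10 .\tag{A.13}$$

Multiply (A.11) and (A.13) by $\delta_k$ and sum over $k$. For each $s$,
$$\sum_{k:\,s\in I_k}e^{-10\rho_k}\le\sum_ke^{-4-3|s-k|}<1 .$$
By (A.6), $\sum_k\delta_kS_k\le\coth(\frac14)\sum_k\delta_k|A_k|\le5\sum_k\delta_k|A_k|$. This proves (A.10).

If $Q\ge0$ on $[0,\infty)$, Eqs. (A.9) and (A.10) give
$$\mathcal L(Q)\ge\Lambda(Q)-\tfrac14\sum_k\delta_k|A_k|\ge\tfrac14\sum_k\delta_k|A_k| .$$
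Equation (A.3) now follows from (A.6).

### A.2. Verification for the Moments (2.2)

Assume (3.6). Since $kD_k\to r$ and $kV_k\to\lambda^{1/3}$, we have $r>0$. Take $\phi=\ln m$ and $V(s)=[\sum_\nu(s+c_\nu)^{-3}]^{1/3}$. The function $V$ decreases to zero, while $sV(s)$ increases. Moreover, $V(s)\ge1/(s+1)$ because $c_{\lambda-\mu}=1$. The series $(\ln\Gamma)^{(4)}(\zeta)=6\sum_{n\ge0}(\zeta+n)^{-4}$ gives
$$|\phi^{(4)}(s+iu)|\le8V(s)^3\qquad(s\ge1).\tag{A.14}$$
In particular, $|h''|\le64V(s)^3$ on $[s/2,\infty)$ for $s\ge2$.

Let $K$ be the least positive integer with $V(K)\le10^{-6}$. Then $K\ge10^6-1$ and $V(K)\ge5\cdot10^{-7}$.

For $t\ge K/3$, let $j=\lfloor t\rfloor$. Since $D_j=\int_{-1}^1(1-|u|)h(j+u)\,du$, the numbers $D_j$ and $D_{j+1}$ differ from $h(j)$ and $h(j+1)$ by at most $64V(t)^3/12$. Linear interpolation of $h$ on $[j,j+1]$ has error at most $64V(t)^3/8$. Therefore
$$h(t)\ge\min(D_j,D_{j+1})-14V(t)^3\ge C_0V(t)/3 .\tag{A.15}$$
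Equations (3.6) and (A.15) give (A.1) and the positivity of $h$.

For $s\ge K$, Eq. (A.15) implies $V/h\le3\cdot10^{-13}$ and $\rho V\le2\cdot10^{-6}$. Hence $d=2\cdot10^4\rho(s)\le0.04(s+1)\le s/2$. As in Glaeser's inequality [15], Taylor's formula gives
$$0<h(s\pm d)\le h(s)\pm d\,h'(s)+32V^3d^2,$$
so that $|h'(s)|\le h/d+32V^3d$. For $|u|\le200\rho$, Eq. (A.14) then yields
$$|\phi'''(s+iu)|\le\frac hd+32V^3d+1600V^3\rho\le\frac h\rho\Big(5\cdot10^{-5}+10^6\,\frac{V^3\rho^2}{h}\Big)\le10^{-4}\,\frac h\rho .$$
This is (A.2), which completes the proof.

## APPENDIX B: OPTIMALITY OF THE EXPONENT IN EQ. (3.6)

Let $J$ be a large integer, $n=\lceil J/\ln J\rceil$, and $\tau=n/J$. For $\mu=0$, the parameters $c_1,\dots,c_{\lambda-1}$ are arbitrary positive numbers and $c_\lambda=1$. Take the denominator $2J+\frac12$ with multiplicity $9nJ^2$. Take the numerators $J+\frac12$, $3J+\frac12$, and $1$ with multiplicities $2nJ^2$, $8nJ^2$, and $n$. Then $\lambda\le20J^3$.

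We use the identities
$$\frac2{x+1}-\frac9{x+2}+\frac8{x+3}=\frac{(x-1)^2}{(x+1)(x+2)(x+3)},\qquad \xi(x-\tfrac12)=\frac1x+\frac1{12x^3}+\frac1{80x^5}+\cdots\tag{B.1}$$
The second one gives $0\le\xi(x-\frac12)-1/x\le1/(9x^3)$ for $x\ge2$. Applying the first one at $x=k/J$, we obtain
$$D_k\ge n\,\xi(k)-\frac{nJ^2}{(k+2J)^3}\ge\frac{3n}{4(k+1)} .$$
The $\ell^p$ norm of the numbers $(k+c_\nu)^{-1}$ is at most $(20J^3)^{1/p}/(k+1)$. For $p>3$, the $\ell^p$ version of (3.6) therefore holds with any prescribed constant once $J$ is large.

We now show that (3.1) has no solution. Since $1/J\le\tau$, Eq. (B.1) gives
$$D_{J+j}=\tau\,(j^2/24+d_0)+O(\tau^2),\qquad|j|\le2,$$
with a constant $d_0$. Put $Y=m_{J+1}/m_J$ and $M_j=m_{J+j}/(m_JY^j)$. Then $M_j=1+\tau\Pi(j)+O(\tau^2)$ for $|j|\le3$, where $\Pi$ is a quartic polynomial with second difference $j^2/24+d_0$. The central differences $\Delta_l$ of order $2l$ of $M_j$ at $j=0$ are thus
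$$\Delta_1=O(\tau),\qquad\Delta_2=\tau/12+O(\tau^2),\qquad\Delta_3=O(\tau^2).$$
A solution of (3.1) would give
$$\Delta_l=m_J^{-1}\int\Big(\frac yY-2+\frac Yy\Big)^l y^J\,d\sigma,$$
where the bracket is nonnegative. Hence $\Delta_2^2\le\Delta_1\Delta_3$. This is false for large $J$, because $\tau\to0$.

## APPENDIX C: PROOF OF THE STABILITY STATEMENT OF SUBSECTION 3.3

Fix $0<\tau_1<\frac12\min_\nu c_\nu$. For $0\le\tau\le\tau_1$, let $w_\tau$ and $\mathcal L_\tau$ correspond to the parameters $c_\nu+\tau\varepsilon_\nu$. By hypothesis, $w_0\ge0$. By (i) and (ii), it suffices to prove (3.4) for $\mathcal L_\tau$ with one $\tau>0$.

By (3.3), there is a $Y>0$ such that $w_{\tau_1}(y)\ge\exp(-2ry^{1/r})$ for $y\ge Y$. Comparing Mellin transforms, we have
$$w_\tau(y)=\mathbb E\,[\,w_{\tau_1}(y/Z_\tau)/Z_\tau\,],$$
where $Z_\tau\in(0,1]$ is a product of independent beta variables. Moreover, $Z_0$ is distributed as $Z_\tau$ times a further such product. Thus $\mathbb P(Z_\tau\ge\frac12)\ge\mathbb P(Z_0\ge\frac12)=p>0$, and
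$$w_\tau(y)\ge g(y)\equiv p\exp(-4ry^{1/r})\qquad(y\ge Y)\tag{C.1}$$
uniformly in $\tau$.

The next step is the argument behind Krein's indeterminacy criterion [11]. For $y\in[0,Y]$, let $\pi_y(t)$ be the Poisson kernel of the upper half-plane at the point $i\sqrt{Y+1-y}$. Write $y_t=Y+1+t^2$. For a nonzero polynomial $Q$, the Poisson and Jensen inequalities give
$$\ln|Q(y)|\le\int_{\mathbb R}\pi_y\ln|Q(y_t)|\,dt\le\ln\int_{Y+1}^\infty|Q|\,g\,dy'+\int_{\mathbb R}\pi_y\ln\frac{\pi_y}{|t|\,g(y_t)}\,dt .$$
The last integral is bounded uniformly in $y$, because $-\ln g(y_t)=O(1+|t|^{2/r})$ and $2/r<1$. Hence $\int_{Y+1}^\infty|Q|g\ge\kappa\max_{[0,Y]}|Q|$, with $\kappa>0$ independent of $Q$ and $\tau$.

For $Q\ge0$ on $[0,\infty)$, Eq. (C.1) and $w_0\ge0$ now give
$$\mathcal L_\tau(Q)\ge\Big(\kappa-\int_0^Y|w_\tau-w_0|\,dy\Big)\max_{[0,Y]}Q .$$
The integral tends to zero with $\tau$. This follows from (3.2) with a fixed small $s<0$, by dominated convergence and Stirling's formula. Equation (3.4) therefore holds for small $\tau$.

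## APPENDIX D: PROOF OF EQ. (4.2)

Let $c_\nu=(\mu+\nu)/\lambda\in(0,2)$, $\alpha\ge1$, and $\lambda\ge8$. We first show that $D_1\ge0$ implies
$$D_k\ge4\gamma\lambda/k\qquad(k\ge2)\tag{D.1}$$
with an absolute constant $\gamma>0$.

The function $\xi(x)=\int_0^1dt/(x+t)$ is strictly logarithmically convex, so $\chi=\xi'/\xi$ is strictly increasing. For $k\ge2$, the function $q_k(c)=\xi(k-1+c)/\xi(c)$ satisfies
$$q_k'(c)/q_k(c)\ge\chi(c+1)-\chi(c)>0 .$$
Hence $q_k$ is increasing, and $q_k'\ge\gamma_1/k$ on $[\frac38,2]$ with an absolute $\gamma_1>0$. Since the $c_\nu$ increase with $\nu$,
$$D_k=q_k(c_\alpha)D_1+\sum_\nu\xi(c_\nu)\,|q_k(c_\nu)-q_k(c_\alpha)| .$$
At least $\lambda/4-1\ge\lambda/8$ indices satisfy both $c_\nu\ge\frac12$ and $|c_\nu-c_\alpha|\ge\frac18$. Each of them contributes at least $\xi(2)\gamma_1/(8k)$, which proves (D.1).

Assume now that $D_1\ge e^{-\gamma\lambda}$ and that $\lambda$ is large. As $V_k\le\lambda^{1/3}/k$, condition (3.6) holds for $k\ge2$. Subsection A.2 then establishes all of (A.1) and (A.2), except possibly $D_1\ge10^6$.

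To deal with this, put $H=10^6$ and $\eta=e^{H-D_3}<1$, and define
$$m_0'=e^H\eta\,\frac{m_1^2}{m_2},\qquad m_1'=\eta m_1,\qquad m_2'=\eta m_2,\qquad m_k'=m_k\quad(k\ge3).$$
Then $D_1'=D_3'=H$, $D_2'\ge D_2$, and $D_k'=D_k$ for $k\ge4$. So (A.3) holds for this sequence and its functional $\mathcal L'$.

With $Y=m_2/m_1$ and $p=(1-\eta)m_1^2/m_2$, we have the identity
$$\mathcal L(Q)=\mathcal L'(Q)+p\,Q(Y)+(m_0-m_0'-p)\,Q(0)-p\sum_{k\ge3}Q_kY^k .$$
The coefficient of $Q(0)$ equals $(m_1^2/m_2)(e^{D_1}-1+\eta-e^{2H-D_3})$. It is positive for large $\lambda$, because $D_3\ge4\gamma\lambda/3$. Logarithmic convexity and (D.1) give, for $k\ge3$ and large $\lambda$,
$$pY^k\le m_ke^{-(k-2)D_2}\le\tfrac12\kappa_0e^{-k/2}m_k .$$
Consequently $\mathcal L(Q)\ge\frac12\kappa_0\sum_ke^{-k/2}|Q_k|m_k'$ whenever $Q\ge0$ on $[0,\infty)$. This implies (3.4) and completes the proof.
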